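\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Dkl}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{An elementary proof of the subspace\\ logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the subspace logarithmic Sobolev inequality of Zahm, Cui, Law, Spantini and Marzouk, which certifies gradient-based dimension reduction in Bayesian inverse problems. The constant is unchanged, and convex supports, bounded perturbations and oblique projectors are all covered. The original proof invokes the Bakry--\'Emery theorem. We use instead a log-sum inequality with a gradient term. On the line it follows by comparing level sets, and Fubini's theorem extends it to every dimension. Completing a square and removing a cutoff then gives the theorem. The argument needs no semigroup, no transport map and no inequality of Brunn--Minkowski type.
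\end{abstract}

{\small\noindent\textbf{Keywords } logarithmic Sobolev inequality, dimension reduction, Bakry--\'Emery theorem, log-sum inequality, certified error bound.}

\section{Introduction}

In many Bayesian inverse problems the parameter is high-dimensional, but the data inform only a few of its directions. It is then natural to average the likelihood over the remaining directions. Zahm, Cui, Law, Spantini and Marzouk \cite{ZCLSM} showed that the resulting Kullback--Leibler error is controlled by the gradient of the log-likelihood along the discarded subspace. Their main theorem, the \emph{subspace logarithmic Sobolev inequality}, has since been adapted to other divergences \cite{LMZ} and applied to tempered posteriors \cite{BD}.

The proof in \cite{ZCLSM} conditions the prior on the retained variables. It then applies the Bakry--\'Emery theorem \cite{BE} and the Holley--Stroock lemma \cite{HS} to each conditional distribution. The difficulty lies in the first of these results, which is needed on an arbitrary convex set. It is also a special case of the subspace inequality, so a self-contained proof has to establish it. The standard proofs go through a diffusion semigroup \cite{BE}, through a first-order expansion of the Pr\'ekopa--Leindler inequality \cite{BL,Gentil}, or through a transport map \cite{Cordero,OV}. Each first builds an auxiliary object and then has to justify differentiating it.

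\subsection{Contribution}

We prove the theorem without any of these constructions. The tool is the following implication for nonnegative, compactly supported functions $p$ and $q$ (Lemma \ref{lem:logsum}):
\[
 a(x)\le p(x)\log\frac{p(x)}{q(y)}+\nabla p(x)^T(y-x)\ \text{ for all }x,y
 \quad\Longrightarrow\quad
 \int a\le\Big(\int p\Big)\log\frac{\int p}{\int q}.
\]
Its conclusion has the same shape as its hypothesis, so induction on the dimension is immediate. On the line, it is enough to take for $y$ one of the two outermost points at which $q$ reaches the height $p(x)$. When the lemma is applied to the prior, its hypothesis comes down to the nonnegativity of a square. A single log-concave cutoff then deals with the boundary of the support, with the behavior at infinity and with integrability.

The inequality in the lemma is known from the work of Gentil \cite{Gentil} and Klartag \cite{Klartag}, who obtain it from the Pr\'ekopa--Leindler inequality and from mass transport respectively. The contribution here is its direct proof, which to our knowledge has not appeared before, and the resulting short path to the full theorem. That proof is modeled on the classical treatment of the Pr\'ekopa--Leindler inequality by level sets and slices \cite{BrL}, and the same slicing computation occurs in \cite{Klartag}. Bounded perturbations are handled by the argument of Holley and Stroock \cite{HS}, which we write out.

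Section \ref{sec:statement} states the theorem and the error bound that it yields. Section \ref{sec:build} presents the two steps behind it, and Section \ref{sec:alt} compares them with earlier arguments. The proofs of the lemma and of the theorem are in Section \ref{sec:app}.

\section{The subspace inequality and certified approximation}\label{sec:statement}

We keep the setting of \cite[Section 2.2]{ZCLSM}. For a symmetric positive definite matrix $A$, write $\|x\|_A^2=x^TAx$. A \emph{projector} is a matrix $P_r\in\R^{d\times d}$ of rank $r\in\{0,\dots,d\}$ with $P_r^2=P_r$. It need not be symmetric. The $\sigma$-algebra that it generates is denoted by $\sigma(P_r)$.

\begin{assumption}\label{ass:prior}
The probability distribution $\mu$ has convex support in $\R^d$, and on that support it has a Lebesgue density $\rho\propto\exp(-V-\Psi)$, where
\begin{itemize}
\item $V$ is of class $C^2$ and $\nabla^2V\succeq\Gamma$ for a fixed symmetric positive definite matrix $\Gamma$;
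\item $\Psi$ is bounded and $\exp(\sup\Psi-\inf\Psi)\le\kappa$.
\end{itemize}
\end{assumption}

Let $\Omega$ be the interior of $\supp(\mu)$. The boundary of a convex set is Lebesgue-null, so $\mu(\Omega)=1$. After adding a constant to $V$, we may take $\rho=e^{-V-\Psi}$ on $\Omega$ and $\rho=0$ elsewhere. The expression $s\log(s/c)$ is read as $0$ whenever $s=0$. We will use several times that
\begin{equation}\label{eq:phi}
 \varphi(s,c):=s\log\frac sc-s+c\ \ge\ 0\qquad(s\ge0,\ c>0),
\end{equation}
which follows from $\log t\le t-1$. We also set $\varphi(0,0)=0$ and $\varphi(s,\infty)=\lim_{c\to\infty}\varphi(s,c)=\infty$.

\begin{theorem}[Subspace logarithmic Sobolev inequality \cite{ZCLSM}]\label{thm:main}
Suppose that Assumption \ref{ass:prior} holds, and let $h:\supp(\mu)\to\R$ be of class $C^1$. If $\int\|\nabla h\|_{\Gamma^{-1}}^2\dd\mu<\infty$, then $\int h^2\dd\mu<\infty$. Whenever $\int h^2\dd\mu<\infty$, every projector $P_r$ satisfies
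\begin{equation}\label{eq:main}
 \int h^2\log\frac{h^2}{\Ex_\mu(h^2|\sigma(P_r))}\dd\mu
 \le 2\kappa\int\|(I_d-P_r^T)\nabla h\|_{\Gamma^{-1}}^2\dd\mu .
\end{equation}
\end{theorem}

\begin{proof}
See Section \ref{proof:main}.
\end{proof}

The Bakry--\'Emery theorem is the case $P_r=0$, $\kappa=1$. The error certificate of \cite{ZCLSM} follows, as it does there, by taking for $h$ the square root of the likelihood.

\begin{corollary}\label{cor:KL}
Under Assumption \ref{ass:prior}, let $f\ge0$ be of class $C^1$ with $0<\int f\dd\mu<\infty$. Define probability distributions by $\mathrm{d}\nu\propto f\dd\mu$ and $\mathrm{d}\nu_r^*\propto\Ex_\mu(f|\sigma(P_r))\dd\mu$. Then
\begin{equation}\label{eq:KL}
 \Dkl(\nu\|\nu_r^*)\le\frac\kappa2\int\|(I_d-P_r^T)\nabla\log f\|_{\Gamma^{-1}}^2\dd\nu .
\end{equation}
When $H=\int(\nabla\log f)(\nabla\log f)^T\dd\nu$ exists, the integral in \eqref{eq:KL} is the trace of the matrix $\Gamma^{-1}(I_d-P_r)^TH(I_d-P_r)$.
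\end{corollary}

\begin{proof}
Normalize so that $\int f\dd\mu=1$, put $\tilde f=\Ex_\mu(f|\sigma(P_r))$, and apply \eqref{eq:main} to $h=\sqrt{f+\varepsilon}$. The left side is $\int\varphi(f+\varepsilon,\tilde f+\varepsilon)\dd\mu$. The right side is at most that of \eqref{eq:KL}, because $\nabla f$ vanishes at the zeros of $f$ in $\Omega$. As $\varepsilon\downarrow0$, Fatou's lemma gives the same bound for $\int\varphi(f,\tilde f)\dd\mu=\Dkl(\nu\|\nu_r^*)$. The last assertion follows from $\|v\|_{\Gamma^{-1}}^2=\trace(\Gamma^{-1}vv^T)$.
\end{proof}

\section{Building the proof}\label{sec:build}

The first step involves no convexity, and the second is a pointwise computation. From now on, an integral with no stated measure is taken with respect to Lebesgue measure.

\subsection{A log-sum inequality with a gradient term}

The usual log-sum inequality bounds $\int p\log(p/q)$ from below by $(\int p)\log(\int p/\int q)$. A bound in the opposite direction holds if $q$ may be evaluated at a different point, at a cost that is linear in the displacement.

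\begin{lemma}\label{lem:logsum}
Let $p,q,a:\R^n\to\R$ be continuous and compactly supported. Assume that $p\ge0$ is of class $C^1$ and that $q\ge0$ is not identically zero. If
\begin{equation}\label{eq:hyp}
 a(x)\le p(x)\log\frac{p(x)}{q(y)}+\nabla p(x)^T(y-x)
\end{equation}
for all $x,y\in\R^n$ with $q(y)>0$, then
\begin{equation}\label{eq:concl}
 \int a\le\Big(\int p\Big)\log\frac{\int p}{\int q}.
\end{equation}
\end{lemma}

We prove this in Section \ref{proof:logsum}. On the line, we scale $q$ to have the same maximum as $p$, and we fix a maximizer $x_0$ of $p$. We then let $y$ be the leftmost point of $\{q\ge p(x)\}$ if $x\le x_0$, and its rightmost point if $x>x_0$. This choice is never differentiated, and it does not have to transport $p$ to $q$.

\begin{example}\label{ex:bumps}
Take $q(y)=(1-y^2)_+^2$, $p(x)=q(x)+q(x-3)$ and $x_0=0$. The rule gives $y=x$ on the first bump of $p$ and $y=|x-3|$ on the second. It is not monotone, and it sends three quarters of the mass of $p$ to the right of the origin. This does no harm: the two halves of the second bump cancel in $\int p'(x)\,y\dd x$, which equals $-\int q$.
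\end{example}

\subsection{Completing the square}

Fix a $C^1$ function $h$ on $\Omega$ and a projector $P_r\ne I_d$, and put
\[
 g=(I_d-P_r^T)\nabla h .
\]
A \emph{fiber} is a translate of $\Ker(P_r)$. A \emph{cutoff} is a $C^1$ function $\chi:\R^d\to[0,1]$, compactly supported in $\Omega$, such that $\{\chi>0\}$ is convex and $\log\chi$ is concave on it. Products containing $\chi$ are extended by zero outside $\Omega$.

\begin{proposition}\label{prop:cutoff}
Under Assumption \ref{ass:prior}, let $\chi$ be a cutoff and let $w=\chi e^{-V}$. On every fiber $F$ with $\int_Fh^2w>0$,
\begin{equation}\label{eq:cutoff}
 \int_F\varphi(h^2,c)\,w\le2\int_F\|g\|_{\Gamma^{-1}}^2\,w,
 \qquad\text{where }c=\frac{\int_Fh^2w}{\int_Fw}.
\end{equation}
\end{proposition}

\begin{proof}
Identify $F$ isometrically with $\R^{d-r}$ and consider the restrictions to $F$ of
\[
 p=h^2w,\qquad q=w,\qquad a=\big(h^2\log h^2-2\|g\|_{\Gamma^{-1}}^2\big)\,w .
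\]
For these functions \eqref{eq:concl} is exactly \eqref{eq:cutoff}, because $\int_F(c-h^2)w=0$. It therefore suffices to check \eqref{eq:hyp} for $x,y\in F$ with $w(y)>0$.

If $p(x)=0$, then $x$ minimizes $p$. The right side of \eqref{eq:hyp} then vanishes, while $a(x)\le0$.

If $p(x)>0$, put $z=y-x$. Since $P_rz=0$, we have $\nabla h(x)^Tz=g(x)^Tz$. On the convex set $\{\chi>0\}$, let $W=-\log w=V-\log\chi$. Taylor's formula for $V$ and the concavity of $\log\chi$ give
\[
 W(y)-W(x)-\nabla W(x)^Tz\ge\tfrac12\|z\|_\Gamma^2 .
\]
Moreover $\nabla p=w\,(2h\nabla h-h^2\nabla W)$. With functions evaluated at $x$ unless indicated otherwise,
\begin{align*}
 p\log\frac{p}{q(y)}+\nabla p^Tz
 &=w\Big(h^2\log h^2+h^2\big[W(y)-W(x)-\nabla W^Tz\big]+2h\,g^Tz\Big)\\
 &\ge w\Big(h^2\log h^2+\tfrac12h^2\|z\|_\Gamma^2+2h\,g^Tz\Big)\\
 &=a+\tfrac12\,w\,\|hz+2\Gamma^{-1}g\|_\Gamma^2\ \ge\ a. \qedhere
\end{align*}
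\end{proof}

The cutoff produces no error term, because it only makes the potential more convex. To reach Theorem \ref{thm:main}, it remains to insert the factor $e^{-\Psi}$, let $\chi$ increase to one, and integrate over the fibers.

\section{Alternative approaches to the inequality}\label{sec:alt}

Any proof of the Bakry--\'Emery theorem on convex sets, followed by the reduction in \cite{ZCLSM}, proves Theorem \ref{thm:main}. We compare the present argument with these complete proofs. The integration over fibers and the Holley--Stroock comparison are common to all of them, including ours.

\subsection{Diffusion semigroups}

Bakry and \'Emery \cite{BE} differentiate the entropy twice along the diffusion that preserves $e^{-V}$. When the support has a boundary, this diffusion must be reflected. One then needs its existence, regularity and convergence to equilibrium, the sign of a boundary term, and an approximation for nonsmooth convex sets. None of these questions arises in Section \ref{sec:build}.

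\subsection{The Pr\'ekopa--Leindler inequality}

The most elementary earlier proof that we know is that of Bobkov and Ledoux \cite{BL}. Written out in full, it has two stages. The first proves the Pr\'ekopa--Leindler inequality, by applying the one-dimensional Brunn--Minkowski inequality to level sets and then slicing \cite{BrL}. The second applies it to a supremum convolution that depends on an interpolation parameter. Both sides are expanded to first order in that parameter, and the remainder is controlled under the integral sign.

Gentil \cite[Section 3.2]{Gentil} uses this method to reach a general Euclidean logarithmic Sobolev inequality. Apart from regularity and support assumptions, it is Lemma \ref{lem:logsum} for log-concave $q$, with the largest admissible $a$ written as a Legendre transform.

Our proof applies level sets and slicing directly to the differentiated inequality. This costs no more than the first stage alone, and it involves no sums of sets. The supremum convolution, the interpolation parameter and the remainder estimate of the second stage all disappear.

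\subsection{Mass transport}

Cordero-Erausquin \cite{Cordero} combines the Monge--Amp\`ere equation for the Brenier map with an integration by parts, and concludes by completing a square as in Proposition \ref{prop:cutoff}; see also \cite{OV}. The computation is brief, but it rests on the existence of that map and on its almost everywhere differentiability. The triangular Knothe map can serve the same purpose \cite{CG,Klartag}.

The closest work is that of Klartag \cite{Klartag}. He studies the right side of \eqref{eq:hyp} with $y=T(x)$, where $T$ transports $p$ to $q$ after normalization. His Remark 2.3, based on the Brenier map, implies Lemma \ref{lem:logsum} for Lipschitz $q$. His Section 3 treats positive densities on a cube by an induction that constructs the Knothe map.

What we add is that $y$ need not come from a transport map (Example \ref{ex:bumps}). There are then no conditional distribution functions to invert, no Jacobian equation, and no maps to assemble across slices. The functions $p$ and $q$ may also vanish wherever they like, which is why the cutoff and the zeros of $h$ require no further regularization. The price is that we lose the remainder terms that transport provides. They play no role in Theorem \ref{thm:main}.

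\section{Conclusion}

The subspace logarithmic Sobolev inequality follows, in the full generality of \cite{ZCLSM}, from a one-dimensional substitution, Fubini's theorem and the nonnegativity of a square. The projector enters the estimate only through the relation $P_r(y-x)=0$, and the only approximation is the removal of a cutoff. The Kullback--Leibler certificate for dimension reduction can thus be verified with calculus, basic convexity and Lebesgue integration alone.

\section{Appendices}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:logsum}}\label{proof:logsum}

\emph{Dimension one.} At a zero of $p$ we have $p'=0$, and hence $a\le0$. This settles the case $p\equiv0$. For $\lambda>0$, replacing $(q,a)$ by $(\lambda q,\,a-p\log\lambda)$ changes neither \eqref{eq:hyp} nor \eqref{eq:concl}. We may therefore assume that
\[
 \max q=\max p=p(x_0)=M>0 .
\]
For $0\le s\le M$, let $y_-(s)$ and $y_+(s)$ be the smallest and largest points of the nonempty compact set $\{y\in\supp(q):q(y)\ge s\}$. Both functions of $s$ are bounded and monotone. Define
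\[
 y(x)=\begin{cases}y_-(p(x)),&x\le x_0,\\ y_+(p(x)),&x>x_0.\end{cases}
\]
Since $q(y(x))\ge p(x)$, hypothesis \eqref{eq:hyp} gives $a(x)\le p'(x)\,(y(x)-x)$ wherever $p(x)>0$. The same bound holds at the zeros of $p$. We integrate it, use $-\int xp'(x)\dd x=\int p$, and substitute\footnote{The rule $\int_\alpha^\beta u(p(x))\,p'(x)\dd x=\int_{p(\alpha)}^{p(\beta)}u(s)\dd s$ does not require $p$ to be monotone. For continuous $u$ it is the fundamental theorem of calculus. It is stable under bounded pointwise limits, so it holds for every bounded Borel function $u$.} $s=p(x)$:
\begin{align*}
 \int a
 &\le\int p+\int_{-\infty}^{x_0}y_-(p)\,p'\dd x+\int_{x_0}^{\infty}y_+(p)\,p'\dd x\\
 &=\int p-\int_0^M\big(y_+(s)-y_-(s)\big)\dd s
 \ \le\ \int p-\int q .
\end{align*}
The last step holds because the set $\{q\ge s\}$ has measure at most $y_+(s)-y_-(s)$ for $0<s\le M$, and these measures integrate to $\int q$. Finally, $\int p-\int q\le(\int p)\log(\int p/\int q)$ by \eqref{eq:phi}.

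\medskip\noindent
\emph{Induction.} Let $n\ge2$. Write $x=(x_1,x')$ and $y=(y_1,y')$, and let a bar denote integration over the last $n-1$ variables. The functions $\bar p,\bar q,\bar a$ are continuous and compactly supported, $\bar q\not\equiv0$, and $\bar p$ is of class $C^1$ with $\bar p\,'=\overline{\partial_1p}$. Fix $x_1$ and $y_1$ with $\bar q(y_1)>0$. The three functions
\[
 p(x_1,\cdot),\qquad q(y_1,\cdot),\qquad a(x_1,\cdot)-(y_1-x_1)\,\partial_1p(x_1,\cdot)
\]
satisfy \eqref{eq:hyp} on $\R^{n-1}$. The lemma in dimension $n-1$ therefore gives
\[
 \bar a(x_1)-(y_1-x_1)\,\bar p\,'(x_1)\le\bar p(x_1)\log\frac{\bar p(x_1)}{\bar q(y_1)} .
\]
This is hypothesis \eqref{eq:hyp} for $\bar p,\bar q,\bar a$ on the line. The one-dimensional case and Fubini's theorem yield \eqref{eq:concl}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{proof:main}

Both sides of \eqref{eq:main} vanish for $P_r=I_d$, so let $P_r\ne I_d$.

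\medskip\noindent
\emph{Cutoffs.} Exhaust the open convex set $\Omega$ by nonempty compact convex sets $C_j$, each contained in the interior of the next. Put
\[
 \chi_j=\big(1-k_j\dist(\cdot,C_j)^2\big)_+^2,
\]
with $k_j>0$ so large that $\chi_j$ vanishes outside $C_{j+1}$. The squared distance to a closed convex set is convex and of class $C^1$, so each $\chi_j$ is a cutoff. Since $1_{C_j}\le\chi_j\le1_{C_{j+1}}$, the sequence $\chi_j$ increases to $1_\Omega$.

\medskip\noindent
\emph{One fiber.} Let $F$ be a fiber with $0<\int_F\rho<\infty$, and let $m_F=\int_Fh^2\rho\,/\int_F\rho\in[0,\infty]$. We claim that
\begin{equation}\label{eq:fiber}
 \int_F\varphi(h^2,m_F)\,\rho\le2\kappa\int_F\|g\|_{\Gamma^{-1}}^2\,\rho .
\end{equation}
If $m_F=0$, the left side is zero. Otherwise, let $m_j$ and $c_j$ be the means of $h^2$ on $F$ for the weights $\chi_j\rho$ and $w_j=\chi_je^{-V}$ respectively. For large $j$ both lie in $(0,\infty)$, and
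\begin{align*}
 \int_F\varphi(h^2,m_j)\,\chi_j\rho
 &\le\int_F\varphi(h^2,c_j)\,\chi_j\rho
 \le e^{-\inf\Psi}\int_F\varphi(h^2,c_j)\,w_j\\
 &\le2e^{-\inf\Psi}\int_F\|g\|_{\Gamma^{-1}}^2\,w_j
 \le2\kappa\int_F\|g\|_{\Gamma^{-1}}^2\,\rho .
\end{align*}
In the first inequality, the right side exceeds the left by $\varphi(m_j,c_j)\int_F\chi_j\rho\ge0$. The second uses $\varphi\ge0$, the third is Proposition \ref{prop:cutoff}, and the fourth uses $w_j\le e^{\sup\Psi}\rho$. Monotone convergence of the numerator and denominator gives $m_j\to m_F$. Fatou's lemma now proves \eqref{eq:fiber}.

\medskip\noindent
\emph{All fibers.} Apply Tonelli's theorem on $\R^d=\mathrm{Im}(P_r)\oplus\Ker(P_r)$. It shows that the fibers with $0<\int_F\rho<\infty$ carry all the mass of $\mu$. It also shows that the function $m$ equal to $m_F$ on each such fiber is a version of $\Ex_\mu(h^2|\sigma(P_r))$. Integrating \eqref{eq:fiber} over $\mathrm{Im}(P_r)$ gives
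\begin{equation}\label{eq:global}
 \int\varphi(h^2,m)\dd\mu\le2\kappa\int\|(I_d-P_r^T)\nabla h\|_{\Gamma^{-1}}^2\dd\mu .
\end{equation}
So far no integrability of $h$ or $\nabla h$ has been assumed.

For $P_r=0$, the function $m$ is the constant $\int h^2\dd\mu$. Since $\varphi(\cdot,\infty)=\infty$, inequality \eqref{eq:global} forces this constant to be finite whenever $\int\|\nabla h\|_{\Gamma^{-1}}^2\dd\mu$ is finite. This is the first assertion of the theorem. If $\int h^2\dd\mu<\infty$, then for every projector the function $h^2-m$ is $\mu$-integrable with integral zero. Adding it to the integrand on the left of \eqref{eq:global} gives \eqref{eq:main}. \qed

\begin{thebibliography}{99}

\bibitem{BE}
Dominique Bakry and Michel \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Mathematics, vol.~1123, Springer, 1985, pp.~177--206.

\bibitem{BL}
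Sergey~G. Bobkov and Michel Ledoux, \emph{From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities}, Geometric and Functional Analysis 10 (2000), 1028--1052.

\bibitem{BD}
Arne Bouillon and Oliver R.~A. Dunbar, \emph{Likelihood-informed dimension reduction across tempered Bayesian posteriors}, arXiv:2605.21717 (2026).

\bibitem{BrL}
Herm~Jan Brascamp and Elliott~H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, Journal of Functional Analysis 22 (1976), 366--389.

\bibitem{Cordero}
Dario Cordero-Erausquin, \emph{Some applications of mass transport to Gaussian-type inequalities}, Archive for Rational Mechanics and Analysis 161 (2002), 257--269.

\bibitem{CG}
Dario Cordero-Erausquin and Nathael Gozlan, \emph{Transport proofs of weighted Poincar\'e inequalities for log-concave distributions}, Bernoulli 23 (2017), 134--158; arXiv:1407.3217.

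\bibitem{Gentil}
Ivan Gentil, \emph{From the Pr\'ekopa--Leindler inequality to modified logarithmic Sobolev inequality}, Annales de la Facult\'e des sciences de Toulouse (6) 17 (2008), 291--308; arXiv:0710.5025.

\bibitem{HS}
Richard Holley and Daniel Stroock, \emph{Logarithmic Sobolev inequalities and stochastic Ising models}, Journal of Statistical Physics 46 (1987), 1159--1194.

\bibitem{Klartag}
Bo'az Klartag, \emph{Concentration of measures supported on the cube}, Israel Journal of Mathematics 203 (2014), 59--80; arXiv:1208.1125.

\bibitem{LMZ}
Matthew T.~C. Li, Youssef Marzouk, and Olivier Zahm, \emph{Principal feature detection via $\phi$-Sobolev inequalities}, arXiv:2305.06172 (2023).

\bibitem{OV}
Felix Otto and C\'edric Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, Journal of Functional Analysis 173 (2000), 361--400.

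\bibitem{ZCLSM}
Olivier Zahm, Tiangang Cui, Kody Law, Alessio Spantini, and Youssef Marzouk, \emph{Certified dimension reduction in nonlinear Bayesian inverse problems}, Mathematics of Computation 91 (2022), 1789--1835; arXiv:1807.03712.

\end{thebibliography}

\end{document}
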